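# Chapman–Kolmogorov tests of the Markov hypothesis: Wilks's phenomenon without mixing, and minimax rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study tests of the Markov hypothesis for a discretely sampled stationary process in $\mathbb R^d$. We construct a Chapman–Kolmogorov statistic whose null limit is standard normal under ergodicity, with no mixing condition. When the tails are light and the transition densities have Hölder smoothness $\alpha>d/4$, this limit holds if and only if the bandwidth satisfies $h\to0$ and $nh^d\to\infty$. We compute the local power. We also determine, for all $d$, $\alpha$ and $s$, the minimax rate for detecting a violation of smoothness $s$ on a compact state space. It is $n^{-s/(2s+d)}\vee n^{-4s\alpha/(4s\alpha+2d\alpha+ds)}$. Where the first term strictly dominates, we find the optimal rate of adaptation to $s$.

## 1. Introduction

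A process is Markovian when its present state carries all the information that its past holds about its future. Most continuous-time models in finance have this property, so it is useful to be able to check it from data. Suppose that a stationary process in $\mathbb R^d$ is sampled at a fixed interval $\Delta$. Write $X_t$ for its value at time $t\Delta$, and let $X_0,\dots,X_{n+1}$ be observed. If the process is Markovian, its one-step and two-step transition densities obey the Chapman–Kolmogorov equation
$$
p_2(z|x)=\int p(z|y)\,p(y|x)\,dy. \tag{1}
$$

Aït-Sahalia, Fan and Jiang [1] compared local linear estimates of the two sides of (1). Their main theorem gives a normal null limit, which is free of nuisance parameters after suitable weighting. This is Wilks's phenomenon in the sense of [7]. The theorem assumes $d=1$, exponential $\beta$-mixing, twice differentiable densities, and bandwidths with $nh^3/\log n\to\infty$ and $nh^5\to0$. They also obtain the detection rate $n^{-2/5}$ at $h\asymp n^{-1/5}$, which is just outside that range.

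Later tests use other implications of the Markov property. Chen and Hong [5] work with conditional characteristic functions at many lags. Shi et al. [16] and Zhou et al. [21] multiply a forward residual by a backward residual, which makes the bias a product of two estimation errors. The theory in [21] assumes exponential mixing, a compact state space and a transition density bounded below. The recent conditional independence tests of [17, 19] assume weak dependence and require the product of the errors to be $o(n^{-1/2})$. On Hölder classes, that requirement means $\alpha>d/2$. Minimax rates are known for conditional independence testing with independent data [14]. We know of no such result for (1).

This paper answers three questions: how much mixing Wilks's phenomenon needs, which bandwidths it allows, and how small a violation of (1) can be detected. For a new statistic, no mixing is needed and the bandwidth condition is necessary and sufficient (Theorem 1). In dimension one the admissible range grows from roughly $n^{-1/3}\ll h\ll n^{-1/5}$ to $n^{-1}\ll h\ll1$. The local power is the same as if the transition densities were known (Theorem 2). The minimax rate is found, without logarithmic gaps, in every dimension and for every smoothness (Theorem 3). It has a phase transition, which shows that the threshold $d/4$ cannot be lowered. Theorem 4 treats unknown $s$.

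We take the product of residuals from [16, 21]. The new step is to learn the backward transition from the past and the forward transition from the future, by recursions that preserve a martingale structure in both directions of time. Training two regressions on different data to reduce bias is an idea of Newey and Robins [13], and powers of a triangular Gram matrix are used for a related purpose in [12]. The threshold $d/4$ is familiar from the estimation of functionals [3, 15].

Section 2 constructs the residuals and Section 3 the tests. Section 4 states the results, and Section 5 contains the proofs.

## 2. Nonparametric estimation of the forward and backward transitions

Let $\pi$ be the density of $X_0$, let $p^*(x|y)$ be the density of $X_{-1}$ given $X_0=y$, and let $f_2$ be the density of $(X_{-1},X_1)$. Choose a weight function $w$, a kernel $K$ and a bandwidth $h$. Put $K_h=h^{-d}K(\cdot/h)$ and
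$$
\phi(x)=w(x)K_h(\cdot-x)\in L^2(\mathbb R^d),\qquad 
\Gamma(x,x')=\langle\phi(x),\phi(x')\rangle=w(x)w(x')(K_h*K_h)(x-x').
$$
The smoothed transition densities are $a(y)=\int\phi(x)p^*(x|y)\,dx$ and $b(y)=\int\phi(z)p(z|y)\,dz$. The corresponding residuals are
$$
\varepsilon_t=\phi(X_{t-1})-a(X_t),\qquad \eta_t=\phi(X_{t+1})-b(X_t).
$$

To estimate them, set $\ell=\lceil\log^2n\rceil$, $q=\ell^2$ and $\gamma=\ell^{-12}$. Cut $\{1,\dots,n\}$ into *blocks* of length $q$ separated by gaps of length $\ell$. Group consecutive blocks into $\ell$ *segments* $I_1,\dots,I_\ell$ of $\lfloor n/\{\ell(q+\ell)\}\rfloor$ blocks each, and discard the remaining indices. Each segment has $m$ indices, where $\ell m\le n$ and $\ell m\sim n$. Write $u\prec v$ if the block of $u$ precedes the block of $v$. We use the fixed multiscale kernel
$$
\kappa(y,y')=\sum_{j\ge1}\frac{\exp(-4^j|y-y'|^2/2)}{j(j+1)} .
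$$
Within each segment, define recursively
$$
\hat\varepsilon_t=\phi(X_{t-1})-\gamma\sum_{u\prec t}\kappa(X_u,X_t)\hat\varepsilon_u,\qquad
\hat\eta_t=\phi(X_{t+1})-\gamma\sum_{v\succ t}\kappa(X_t,X_v)\hat\eta_v. \tag{2}
$$
These are the prediction errors of kernel gradient descent, run forward in time for $a$ and backward in time for $b$. The construction does not use the smoothness of the transition densities.

## 3. Nonparametric tests of the Chapman–Kolmogorov equation

We measure the failure of (1) by
$$
G(x,z)=w(x)w(z)\,\pi(x)\Big\{p_2(z|x)-\int p(z|y)p(y|x)\,dy\Big\}.
$$
Put $\xi_t=\varepsilon_t\otimes\eta_t\in L^2(\mathbb R^{2d})$. Since $\pi(x)p(y|x)=\pi(y)p^*(x|y)$,
$$
E\xi_t=G_h:=(K_h\otimes K_h)*G .
$$
Let $\hat S_j=\sum_{t\in I_j}\hat\varepsilon_t\otimes\hat\eta_t$. Let $\mathcal D$ be the set of pairs $(u,t)$ with $u$ in an earlier segment than $t$, so that $|\mathcal D|\sim n^2/2$. Define
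$$
T=\sum_{j<j'}\langle\hat S_j,\hat S_{j'}\rangle,\qquad
V=\sum_{(u,t)\in\mathcal D}\Gamma^2(X_{u-1},X_{t-1})\,\Gamma^2(X_{u+1},X_{t+1}),\qquad Z=T/\sqrt V,
$$
with $Z=0$ if $V=0$. The test rejects for large $Z$.

If the smoothness of $G$ is only known to lie in $[s_1,s_2]$, with $0<s_1<s_2$, we combine bandwidths. Let $\mathcal H$ be the set of powers of $1/2$ in $[n^{-1/(2s_1+d)},\,n^{-1/(2s_2+d)}\log n]$. The *adaptive test* rejects if
$$
T>4\{(V+n^2h^{-2d})\log\log n\}^{1/2}\quad\text{for some }h\in\mathcal H. \tag{3}
$$

Like the tests of [1], these tests are directed at violations of (1), and a non-Markovian process may satisfy (1). The powers of $\ell$ are chosen to keep the proofs short. Our results are asymptotic, and we do not study finite-sample tuning.

## 4. Asymptotic properties

### 4.1. Assumptions

We write $\|\cdot\|$ for the $L^2$ norm and $H^s$ for the $L^2$ Sobolev space. The space $C^\alpha$ consists of functions with bounded derivatives up to order $\lceil\alpha\rceil-1$, those of top order being Hölder with exponent $\alpha+1-\lceil\alpha\rceil$. Fix $\alpha,\tau>0$ and $L\ge1$, and put
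$$
\theta^*=\Big(\max\Big\{1,\frac d{2\alpha}\Big\}+\frac d\tau\Big)^{-1}.
$$

**(A1)** The kernel $K$ is a bounded symmetric probability density with compact support. The weight satisfies $0\le w\le1$ and vanishes outside a compact set $\Omega$. Also $0<h\le1$.

**(A2)** The process is strictly stationary and $(E|X_0|^\tau)^{1/\tau}\le L$. For each $x\in\Omega$, the functions $p(x|\cdot)$ and $p^*(x|\cdot)$ extend from the state space to $\mathbb R^d$ with $C^\alpha$ norm at most $L$.

**(A3)** For some $\theta<\theta^*$, $nh^d=O(n^{2\theta})$.

The last condition is imposed only on alternatives.

**(A4)** The $\beta$-mixing coefficients satisfy $\beta(j)\le Le^{-j/L}$. For $i\le4$, the joint density of the process at any $i$ distinct times is at most $L$ on $\Omega^i$. Also $E\{w(X_{-1})w(X_1)\}\ge1/L$.

Condition (A1) is assumed throughout. Condition (A3) holds for every bandwidth when $\theta^*>1/2$. This is the case if $\alpha>d/4$ and $\tau$ is large enough. It is also the case if $d=1$, $\alpha\ge1/2$ and $\tau>1$.

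Condition (A2) requires no lower bound on any density. It is global in the conditioning variable, because the integral in (1) runs over the whole state space. It is therefore not implied by the local conditions of [1]. For a reversible process $p^*=p$. Nondegenerate stationary Ornstein–Uhlenbeck processes satisfy (A2) for every $\alpha$ and $\tau$. So do some chains that do not mix, such as the chain that alternates between uniform draws from $[0,1]$ and $[2,3]$.

### 4.2. Asymptotic null distribution

**Theorem 1.** *Let $\{X_t\}$ be an ergodic Markov chain with $E\{w(X_{-1})w(X_1)\}>0$, and assume (A2) and (A3). Then*
$$
Z\xrightarrow{\mathcal D}\mathcal N(0,1)\quad\text{if and only if}\quad h\to0\ \text{ and }\ nh^d\to\infty .
$$
*In that case $h^dT/n\xrightarrow{\mathcal D}\mathcal N(0,\sigma^2/2)$ and $h^{2d}V/n^2\to\sigma^2/2$ in probability, where*
$$
\sigma^2=\|K*K\|^4\iint w^4(x)w^4(z)f_2^2(x,z)\,dx\,dz .
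$$

Thus Wilks's phenomenon holds with no centering term to estimate. It holds even when $nh^{2d}\to0$, although a kernel estimate of the transition density with bandwidth $h$ is then inconsistent.

### 4.3. Power under local alternatives

Let $\sigma_h^2=h^{2d}E\{\Gamma^2(X_{-1},X'_{-1})\Gamma^2(X_1,X_1')\}$, where $X'$ is an independent copy of $X$. Let $\Phi$ be the standard normal distribution function.

**Theorem 2.** *Assume (A3), and suppose that $n^{c}\le h^{-d}\le n^{1-c}$ for some $c>0$. Uniformly over all processes satisfying (A2) and (A4), $\sigma_h$ is bounded away from $0$ and $\infty$, and for each real $z$,*
$$
P(Z>z)-\Phi\Big(\frac{nh^d\|G_h\|^2}{\sqrt2\,\sigma_h}-z\Big)\longrightarrow0 .
$$

**Corollary 1.** *Let $s/(2s+d)<\theta^*$ and $h=n^{-1/(2s+d)}$. For each $z$ and $\epsilon>0$ there is $C$ with the following property. For large $n$, the test $\{Z>z\}$ has power at least $1-\epsilon$ against every process that satisfies (A2), (A4), $\|G\|_{H^s}\le L$ and $\|G\|\ge Cn^{-s/(2s+d)}$.*

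For $d=1$ and $s=2$ this is the rate $n^{-2/5}$ of [1], now at a bandwidth covered by the null theorem. With light tails it needs only $\alpha>1/5$.

### 4.4. Minimax and adaptive rates

For the minimax problem, take $\Omega=[0,1]^d$, let $w=1$ on some subcube, and let $L$ be large enough in terms of $d$, $\alpha$ and $w$. Let $\mathcal C$ be the class of processes with values in $\Omega$ that satisfy (A2), $\pi\ge1/L$ and $\|\pi\|_{C^\alpha(\Omega)}\le L$. The null class $\mathcal C_0$ consists of all Markov chains in $\mathcal C$, ergodic or not. The alternative $\mathcal C_1(s,\rho)$ consists of the members of $\mathcal C$ that satisfy (A4), $\|G\|_{H^s}\le L$ and $\|G\|\ge\rho$. Put
$$
\mathcal R_n(\rho)=\inf_{\text{tests}}\Big\{\sup_{\mathcal C_0}P(\text{reject})+\sup_{\mathcal C_1(s,\rho)}P(\text{accept})\Big\}.
$$
Some restriction on dependence is needed under the alternative. A mixture of two i.i.d. sequences can have $G\neq0$, yet each of its paths comes from a Markov chain.

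**Theorem 3.** *Let $d\ge1$, $\alpha>0$ and $s>0$, and put*
$$
\rho_n=\max\big\{n^{-s/(2s+d)},\ n^{-4s\alpha/(4s\alpha+2d\alpha+ds)}\big\}.
$$
*For every $\epsilon>0$ there are $c,C>0$ such that*
$$
\liminf_n\mathcal R_n(c\rho_n)\ge1-\epsilon,\qquad\limsup_n\mathcal R_n(C\rho_n)\le\epsilon .
$$
*The lower bound remains true when the null is the single i.i.d. uniform law.*

The first term of $\rho_n$ attains the maximum exactly when $\alpha\ge ds/(4s+2d)$. On a compact state space $\tau$ is arbitrary, so the test $\{Z>z\}$ attains the rate whenever this inequality is strict. In the remaining range we use a different test, of higher order, whose threshold depends on the constants of the class.

Theorem 3 also shows that the exponent in (A3) is sharp for light tails. If $\alpha<d/4$ and $\tau$ is arbitrary, (A3) allows $nh^d=n^\lambda$ for every $\lambda<4\alpha/d$. If $4\alpha/d<\lambda<1$, no statistic can satisfy the conclusions of both Theorems 1 and 2. Otherwise Corollary 1 with $2s/(2s+d)=\lambda$ would contradict the lower bound.

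**Theorem 4.** *Let $s_2/(2s_2+d)<\theta^*$ and $\bar\rho_n(s)=(\sqrt{\log\log n}/n)^{s/(2s+d)}$.*

*(i) The rejection probability of (3) tends to zero uniformly over all Markov chains in $\mathbb R^d$ that satisfy (A2). For some $C$, it tends to one uniformly over $s\in[s_1,s_2]$ and over all processes that satisfy (A2), (A4), $\|G\|_{H^s}\le L$ and $\|G\|\ge C\bar\rho_n(s)$.*

*(ii) In the setting of Theorem 3 there is $c>0$ such that the minimax sum of errors for testing $\mathcal C_0$ against $\bigcup_{s_1\le s\le s_2}\mathcal C_1(s,c\bar\rho_n(s))$ tends to one.*

We do not determine the best constants in Theorems 3 and 4.

## 5. Technical proofs

### 5.1. Preliminaries

Throughout, $n$ is large and $k=h^{-d}$. Positive constants $c,C$ depend only on the fixed quantities in the conditions in use, unless we say otherwise. Note that $\ell$, $q$ and $1/\gamma$ are bounded by powers of $\log n$. We regard $F\in L^2(\mathbb R^{2d})$ as a Hilbert–Schmidt operator through $\langle F,g\otimes g'\rangle=\langle g,Fg'\rangle$.

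By Young's inequality and (A2),
$$
\|\phi(x)\|^2\le Ck,\qquad\int\langle g,\phi(x)\rangle^2dx\le\|g\|^2,\qquad\|a(y)\|^2\le L,\qquad|\langle a(y),\phi(x)\rangle|\le L, \tag{4}
$$
and likewise for $b$. The second bound shows that $\int\|F\phi(x)\|^2dx$ and $\iint\langle F,\phi(x)\otimes\phi(z)\rangle^2dx\,dz$ are at most $\|F\|^2$. Put
$$
\xi_t^0=\phi(X_{t-1})\otimes\phi(X_{t+1}),\quad U_{ut}=\langle\xi_u,\xi_t\rangle,\quad U^0_{ut}=\langle\xi^0_u,\xi^0_t\rangle,\quad S_j=\sum_{t\in I_j}\xi_t,\quad T^0=\sum_{\mathcal D}U_{ut}.
$$
Then $V=\sum_{\mathcal D}(U^0_{ut})^2$, and $T^0$ is the statistic computed from the true residuals.

Let $B_i$ be the vector of all $X_t$ with $t$ within distance one of the $i$th block. The statistics $T$, $T^0$ and $V$ are functions of the $B_i$. We work in two settings.

- **(M)** The process is a Markov chain satisfying (A2). Then $G_h=0$.
- **(I)** The process satisfies (A2) and (A4), $k\ge n^c$, and the $B_i$ are replaced by independent vectors with the same marginal laws.

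Replacing $N$ stretches of a process, separated by lags of at least $j$, by independent copies changes their joint law by at most $N\beta(j)$ in total variation [20]. Passing to (I) therefore costs at most $n\beta(\ell-1)\to0$.

Let $\mathcal B_i^-$ and $\mathcal B_i^+$ be generated by the vectors before and after $B_i$. In both settings the following hold for $t$ in block $i$.

- **(P1)** Given $\mathcal B_i^-$ and $X_t$, the variable $X_{t+1}$ has density $p(\cdot|X_t)$. Hence $\langle g,\eta_t\rangle$ has conditional mean zero and conditional variance at most $L\|g\|^2$. The same is true of $\langle g,\varepsilon_t\rangle$ given $\mathcal B_i^+$ and $X_t$.
- **(P2)** Given $\mathcal B_i^-$, or given $\mathcal B_i^+$, the mean of $\xi_t$ is $G_h$. Moreover $X_{t-1}$, $X_{t+1}$ and their pair have conditional densities bounded by $C$ on $\Omega$ and $\Omega^2$. By (4), the conditional second moments of $\|F\varepsilon_t\|$, $\|F\eta_t\|$, $\langle F,\xi_t\rangle$ and $\langle F,\xi_t^0\rangle$ are at most $C\|F\|^2$.

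By (4), $|\langle\varepsilon_u,\varepsilon_t\rangle-\Gamma(X_{u-1},X_{t-1})|\le3L$, and similarly for $\eta$. Together with (P2), this gives, for $(u,t)\in\mathcal D$,
$$
|U_{ut}|+|U^0_{ut}|\le Ck^2,\qquad EU_{ut}^2+E(U_{ut}^0)^2\le Ck^2,\qquad E(U_{ut}-U_{ut}^0)^2\le Ck. \tag{5}
$$

Within one segment, define $m\times m$ matrices by
$$
N_{uv}=\gamma\kappa(X_u,X_v)1\{u\prec v\},\qquad A=(I+N)^{-1},\qquad W=A^2.
$$
By (2), $\hat\varepsilon=A^\top(\phi(X_{t-1}))_t$ and $\hat\eta=A(\phi(X_{t+1}))_t$. Hence
$$
\hat S_j=\sum_{u,v\in I_j}W_{uv}\,\phi(X_{u-1})\otimes\phi(X_{v+1}). \tag{6}
$$
The matrix $N$ is nilpotent, so $W=\sum_{r\ge0}(r+1)(-N)^r$. This gives the property on which the construction rests.

- **(P3)** Unless $u\prec v$, $W_{uv}=1\{u=v\}$. If $u\prec v$, then $W_{uv}$ depends only on $X_u$, $X_v$ and the blocks strictly between those of $u$ and $v$.

### 5.2. Technical lemmas

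The first lemma is deterministic. Its last assertion is a block version of the worst-case bound for gradient descent in [4].

**Lemma 1.** *For any points $X_t$, $\|A\|_{\rm op}\le2$ and $\sum_{u\prec v}W_{uv}^2\le9\gamma qm$. If $\nu>d/2$, $g\in H^\nu(\mathbb R^d)$ and $\mathbf g=(g(X_t))_t$, then $|A\mathbf g|^2+|A^\top\mathbf g|^2\le C_\nu\|g\|_{H^\nu}^2/\gamma$.*

*Proof.* Let $\boldsymbol\kappa=(\kappa(X_u,X_v))$, which is positive semidefinite with entries in $[0,1]$. Its block diagonal part $\boldsymbol\kappa_0$ has norm at most $q$, and $N+N^\top=\gamma(\boldsymbol\kappa-\boldsymbol\kappa_0)$. So if $e=A\mathbf y$ or $e=A^\top\mathbf y$, then
$$
2e^\top\mathbf y\ge(2-\gamma q)|e|^2+\gamma\,e^\top\boldsymbol\kappa e. \tag{7}
$$
Since $\gamma q\le1$, this gives $\|A\|_{\rm op}\le2$.

The diagonal entries of $A$ equal one. Summing (7) over the coordinate vectors $\mathbf y$ gives $\|A\|_{\rm HS}^2\le2m/(2-\gamma q)$. Thus $\|A-I\|_{\rm HS}^2=\|A\|_{\rm HS}^2-m\le\gamma qm$. The second assertion follows from $W-I=(A+I)(A-I)$.

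The spectral density of $\kappa$ is a mixture of the $\mathcal N(0,4^jI)$ densities. At frequency $\lambda$, keep only the least $j\ge1$ with $2^j\ge|\lambda|$. This bounds the spectral density below by $c_\nu(1+|\lambda|^2)^{-\nu}$. Fourier inversion and the Cauchy–Schwarz inequality give
$$
2|e^\top\mathbf g|\le C_\nu\|g\|_{H^\nu}(e^\top\boldsymbol\kappa e)^{1/2}\le\gamma\,e^\top\boldsymbol\kappa e+C_\nu^2\|g\|_{H^\nu}^2/\gamma .
$$
Substituting in (7) completes the proof. ∎

**Lemma 2.** *Let $\mathbf a=(a(X_t))_t$ and $\mathbf b=(b(X_t))_t$ on one segment. In setting (M) or (I), for each $0<\theta'<\theta^*$,*
$$
E\sum_t\big\{\|(A^\top\mathbf a)_t\|^2+\|(A\mathbf b)_t\|^2\big\}\le Cmn^{-\theta'} .
$$

*Proof.* With $\mathbf p_z=(p(z|X_t))_t$, Young's inequality gives $\sum_t\|(A\mathbf b)_t\|^2\le\int_\Omega|A\mathbf p_z|^2dz$. Fix $z\in\Omega$, and let $\alpha'=\min(\alpha,d/2)$, $\nu>d/2$ and $R\ge1\ge\delta>0$.

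Multiply $p(z|\cdot)$ by a smooth cutoff equal to one on $\{|y|\le R\}$ and zero outside $\{|y|\le R+1\}$. The product has Besov norms $O(1)$ in $B^{\alpha'}_{\infty,\infty}$ and $O(R^{d/2})$ in $B^{\alpha'}_{2,\infty}$. Truncating it smoothly at frequency $1/\delta$ gives a function $g$ with
$$
|g|\le C,\qquad\sup_{|y|\le R}|g(y)-p(z|y)|\le C\delta^{\alpha'},\qquad\|g\|_{H^\nu}^2\le CR^d\delta^{2\alpha'-2\nu}.
$$
By Lemma 1 and Markov's inequality,
$$
E|A\mathbf p_z|^2\le C\big\{\gamma^{-1}R^d\delta^{2\alpha'-2\nu}+m\delta^{2\alpha'}+mR^{-\tau}\big\}.
$$
Take $\delta^{2\alpha'}=R^{-\tau}=n^{-\theta'}$. The first term becomes $\gamma^{-1}n^{-\theta'}n^{\theta'(d/\tau+\nu/\alpha')}$. For $\nu$ close to $d/2$ we have $\theta'(d/\tau+\nu/\alpha')<1$, so this term is $O(mn^{-\theta'})$. The argument for $\mathbf a$ is the same. ∎

**Lemma 3.** *Assume (A3). In setting (M) or (I), for each $\delta>0$,*
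$$
P\{|T-T^0|>\delta(nk+n^2\|G_h\|^2)\}\le C_\delta/\ell .
$$

*Proof.* (i) *Decomposition.* By (6) and (P3), $\hat S_j=S_j+Q_j+R_j$, where
$$
Q_j=\sum_{u\prec v}W_{uv}\,\varepsilon_u\otimes\eta_v,
$$
$$
R_j=\sum_v(W^\top\mathbf a)_v\otimes\eta_v+\sum_u\varepsilon_u\otimes(W\mathbf b)_u+\sum_t(A^\top\mathbf a)_t\otimes(A\mathbf b)_t .
$$
Consider the part of $Q_j$ with $u$ in block $i$ and $v$ in block $i'$. By (P3) it is a function of $B_i,\dots,B_{i'}$. By (P1) it has mean zero given $\mathcal B_{i'}^-$, and also given $\mathcal B_i^+$. Parts belonging to different pairs $(i,i')$ are therefore orthogonal. Each part has $q^2$ terms, so Lemma 1 gives
$$
E\|Q_j\|^2\le Ck^2q^2\,E\sum_{u\prec v}W_{uv}^2\le Ck^2q^3\gamma m. \tag{8}
$$

Choose $\theta'\in(\max(\theta,0),\theta^*)$. In each of the first two sums in $R_j$, the contributions of different blocks are orthogonal, by (P1) and (P3). By Lemmas 1 and 2, these sums have mean squared norm at most $Cqkmn^{-\theta'}$. The third sum has mean norm at most $Cmn^{-\theta'}$, by Lemma 2 and the Cauchy–Schwarz inequality. Condition (A3) gives $n^{1-\theta}\le C(nk)^{1/2}$. Hence
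$$
E\|R_j\|\le Cn^{-c}(nk)^{1/2}. \tag{9}
$$

(ii) *Bounds in a given direction.* Let $\bar S_j=S_j-mG_h$. Let $F$ be a function of the vectors $B_i$ in one segment other than $I_j$. We claim that
$$
E\{\langle F,\bar S_j\rangle^2+\langle F,Q_j\rangle^2\mid F\}\le Cqm\|F\|^2. \tag{10}
$$
By symmetry in time, assume that the other segment comes later. All expectations in this step are conditional on $F$. The block sums in $\langle F,\bar S_j\rangle$ are reverse martingale differences, and (P2) gives the bound. Next,
$$
\langle F,Q_j\rangle=\sum_u\Big\langle\varepsilon_u,\sum_{v\succ u}W_{uv}F\eta_v\Big\rangle .
$$
Its block sums are again reverse martingale differences. By (P1), its second moment is at most
$$
Lq\,E\sum_u\Big\|\sum_{v\succ u}W_{uv}F\eta_v\Big\|^2\le25Lq\sum_vE\|F\eta_v\|^2,
$$
because $\|W-I\|_{\rm op}\le5$. Now (P2) proves (10).

(iii) *Conclusion.* We have
$$
T-T^0=\sum_{j\ne j'}\langle mG_h+\bar S_j,\,Q_{j'}+R_{j'}\rangle+\sum_{j<j'}\langle Q_j+R_j,\,Q_{j'}+R_{j'}\rangle .
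$$
By (8)–(10), the terms that pair $\bar S_j$ or $Q_j$ with $Q_{j'}$ or $R_{j'}$ have total mean absolute value at most
$$
C\ell^2(qm)^{1/2}\{k(q^3\gamma m)^{1/2}+n^{-c}(nk)^{1/2}\}\le Cnk/\ell .
$$
The terms $\langle R_j,R_{j'}\rangle$ total at most $(\sum_j\|R_j\|)^2$ in absolute value, which (9) controls.

The terms containing $G_h$ vanish in setting (M). In setting (I), by (9) and (10), their total mean absolute value is at most
$$
C\ell^2m\|G_h\|\{(qm)^{1/2}+n^{-c}(nk)^{1/2}\}\le Cn^{-c'}(nk+n^2\|G_h\|^2)
$$
for some $c'>0$, since $k\ge n^c$. Markov's inequality finishes the proof. ∎

The next lemma gives the upper bound in Theorem 3. It truncates quadratic and cubic terms at different resolutions, in the spirit of [11, 15]. Matrices are treated as vectors with the Frobenius norm.

**Lemma 4.** *Fix $J\ge2$ and let $n\le M\le n^2$. Let $g_1,g_2:[0,1]^d\to\mathbb R^k$ and $g_3,\dots,g_J:[0,1]^d\to\mathbb R$ have $C^\alpha$ norms at most $C$. Suppose that we observe independent random measures $\hat g_i$ such that, for every bounded $e$, $\int\langle e,d\hat g_i\rangle$ has mean $\int\langle e,g_i\rangle$ and variance at most $Cn^{-1}\int|e|^2$. Let $\omega$ be a known function, bounded by $C$ and constant on the cells of a regular dyadic partition with at most $n$ cells.*

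*Then $\int\omega\,(g_1\otimes g_2)g_3\cdots g_J$ has an estimator whose bias has norm $O(M^{-2\alpha/d})$ and whose covariance has operator norm $O(M/n^2)$, uniformly in $k$.*

*Proof.* (i) *Bias.* Let $M_0,M_1,M_2$ be the least powers of $2^d$ that are at least $n$, $\sqrt{nM}$ and $M$. Let $P_j$ project onto piecewise polynomials of degree less than $\alpha$ on the dyadic partition with $M_j$ cells. Let $|g|_j$ be the largest $C^\alpha$ norm of $g$ on one of these cells, computed after dilating space by $M_0^{1/d}$. Put $\Delta_i=g_i-P_0g_i$. The product rule, Taylor's formula and the equivalence of norms on polynomials give
$$
|gg'|_j\le C|g|_j|g'|_j,\qquad|P_jg|_j\le C|g|_j,\qquad\|g-P_jg\|_\infty\le C(n/M_j)^{\alpha/d}|g|_j,
$$
together with $|g|_j\le|g|_0$, $|P_0g_i|_0\le C$ and $|\Delta_i|_0\le Cn^{-\alpha/d}$.

The target is the sum, over $S\subset\{1,\dots,J\}$, of $\int\Pi_S\prod_{i\in S}\Delta_i$, where $\Pi_S=\omega\prod_{i\notin S}P_0g_i$. Factors 1 and 2 are always multiplied as tensors. We keep the terms with $|S|\le1$ and modify the others.

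- If $S=\{i,i'\}$, replace $\Delta_i$ by $P_2\Delta_i$. The error is $\int(I-P_2)\Delta_i\cdot(I-P_2)(\Delta_{i'}\Pi_S)$, which is $O(M^{-2\alpha/d})$.
- If $|S|=3$, replace two of the $\Delta_i$, one after the other, by $P_1\Delta_i$. The same identity bounds each error by $C(n/M_1)^{2\alpha/d}n^{-3\alpha/d}\le C(Mn^2)^{-\alpha/d}$.
- If $|S|\ge4$, drop the term. The error is $O(n^{-4\alpha/d})$.

Since $M\le n^2$, all these errors are $O(M^{-2\alpha/d})$.

(ii) *Variance.* Each remaining term has the form $\int\omega\prod_iO_ig_i$ with orthogonal projections $O_i$. Apart from one index $i_*$, the range of $O_i$ lies in the range of some $P_{j(i)}$, and
$$
\prod_{i\ne i_*}(M_{j(i)}/n)\le CM/n. \tag{11}
$$
If $O_{i_*}=I-P_0$, replace $I$ by the projection onto piecewise polynomials of degree at most $J\alpha$ on the finest partition. This does not change the term. Every $O_i$ now has finite rank, and $\int\omega\prod_iO_i\hat g_i$ is an unbiased estimator of the term.

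Pair this estimator with a matrix $F$ and expand in the centered variables $O_i(\hat g_i-g_i)$. This gives orthogonal random terms indexed by the nonempty set $S'$ of centered factors. Each is a multilinear form in independent vectors whose covariances have norm at most $C/n$. Its variance is therefore at most $(C/n)^{|S'|}$ times the squared Hilbert–Schmidt norm of the form.

To bound that norm, sum over orthonormal bases of the ranges of the $O_i$, $i\in S'$. Apply Bessel's inequality to one index $i'\in S'$, choosing $i'=i_*$ if $i_*\in S'$. For each other index, the scalar basis functions satisfy $\sum_e e(y)^2\le CM_{j(i)}$. The contraction of $F$ with the factors $O_ig_i(y)$, $i\notin S'$, has norm at most $C\|F\|$. By (11), the variance is at most
$$
Cn^{-1}\|F\|^2\prod_{i\in S'\setminus\{i'\}}(M_{j(i)}/n)\le C\|F\|^2M/n^2 .
$$
There are boundedly many terms, so the lemma follows. ∎

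The lower bounds use stationary processes whose densities are matching polynomials, as in monomer–dimer systems [9].

**Lemma 5.** *Let $r\in\{1,2\}$. Let $D$ be a function on $[0,1]^d\times[0,1]^d$ with $|D|\le1/4$ whose integral in each argument is zero. For finite $I\subset\mathbb Z$, put*
$$
f_I(x)=\sum_{\mathcal M}\ \prod_{\{t,t+r\}\in\mathcal M}D(x_t,x_{t+r}),
$$
*where $\mathcal M$ runs over all sets of disjoint pairs $\{t,t+r\}\subset I$, including the empty set. The $f_I$ are the finite-dimensional densities of a stationary $r$-dependent process, and $2^{-|I|}\le f_I\le(3/2)^{|I|}$.*

*Suppose further that $D$ is random, $D'$ is an independent copy, and $\langle D,D'\rangle$ has a symmetric law. Then the $\chi^2$ divergence of the mixture law of $(X_0,\dots,X_{n+1})$ from the uniform law satisfies*
$$
1+\chi^2\le E\exp\{(n+1)\langle D,D'\rangle\}.
$$

*Proof.* The pairs form a disjoint union of paths. Add the vertices of a path one at a time. Successive ratios of the $f_I$ start at $1$ and obey the recursion $\varrho'=1+D/\varrho$, so they stay in $[1/2,3/2]$. Integrating over $x_t$ removes exactly the matchings that cover $t$, which proves consistency. Stationarity and $r$-dependence are clear from the formula.

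In $\int f_If_I'$, two matchings contribute only if they cover the same vertices. On a union of paths this forces them to coincide. Hence $\int f_If_I'=\sum_{\mathcal M}\langle D,D'\rangle^{|\mathcal M|}$. For $I=\{0,\dots,n+1\}$ there are at most $(n+1)^i/i!$ matchings of size $i$. Take expectations and use that the odd moments vanish. ∎

### 5.3. Proofs of theorems

**Proof of Theorem 1.** Put $\mathcal F_t=\sigma(X_u,u\le t)$ and $\mathcal G_t=\sigma(X_u,u\ge t)$. The variable $\xi_t$ is measurable for both $\mathcal F_{t+1}$ and $\mathcal G_{t-1}$. By the Markov property,
$$
E(\xi_t|\mathcal F_t)=E(\xi_t|\mathcal G_t)=0, \tag{12}
$$
and (P2) holds given $\mathcal F_{t-2}$ or $\mathcal G_{t+2}$. Let $D_t=\sum_{u:(u,t)\in\mathcal D}U_{ut}$. Then $T^0=\sum_tD_t$ is a martingale, with $E(D_t|\mathcal F_t)=0$. In steps (i) and (ii), sums over $u$ are restricted to $(u,t)\in\mathcal D$, so that $t-u\ge4$.

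(i) *Fourth moments.* For fixed $t$, the $U_{ut}$ are reverse martingale differences in $u$. If $u'\ge u+3$, then $U_{u't}$ is $\mathcal G_{u+2}$-measurable, while $E(U_{ut}^2|\mathcal G_{u+2})\le Ck^2$. Thus $EU_{ut}^2U_{u't}^2\le Ck^4$. If $|u-u'|\le2$, (5) bounds the same expectation by $Ck^6$. Burkholder's inequality gives
$$
ED_t^4\le CE\Big(\sum_uU_{ut}^2\Big)^2\le C(nk^6+n^2k^4). \tag{13}
$$
The second inequality also holds for $U^0_{ut}$.

(ii) *Quadratic variations.* Define
$$
\Psi_h(x,z,y)=k^{-2}\iint\Gamma^2(x,x')\Gamma^2(z,z')\,p(x'|y)p_2(z'|x')\,dx'dz'
$$
and
$$
V^*=k^2\sum_{\mathcal D}\Psi_h(X_{u-1},X_{u+1},X_{t-2})=\sum_{\mathcal D}E\{(U^0_{ut})^2|\mathcal F_{t-2}\}.
$$
We claim that
$$
E\Big|\sum_tD_t^2-V^*\Big|+E\Big|\sum_tE(D_t^2|\mathcal F_t)-V^*\Big|+E|V-V^*|\le Cn^2k^2\Big(\frac kn+\frac1{\sqrt n}+\frac1{\sqrt k}\Big). \tag{14}
$$

The variables $D_t^2-E(D_t^2|\mathcal F_{t-2})$ are uncorrelated at lags of three or more. By (13), their sum has second moment at most $C(n^2k^6+n^3k^4)$. The same argument applies to $\sum_t\{D_t^2-E(D_t^2|\mathcal F_t)\}$ and to $V-V^*$. It remains to compare $\sum_tE(D_t^2|\mathcal F_{t-2})$ with $V^*$.

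Let $\Sigma_t$ be the conditional covariance operator of $\xi_t$ given $\mathcal F_{t-2}$. It is a function of $X_{t-2}$ and has norm at most $C$. We have
$$
E(D_t^2|\mathcal F_{t-2})=\sum_uE(U_{ut}^2|\mathcal F_{t-2})+2\sum_u\Big\langle\xi_u,\Sigma_t\sum_{u'>u}\xi_{u'}\Big\rangle .
$$
By (5), replacing $U_{ut}$ by $U^0_{ut}$ in the first sum costs $O(nk^{3/2})$ in $L^1$.

The terms of the second sum are orthogonal, by (12). In each term, the indices $u'\le u+2$ contribute at most $Ck^2$ in absolute value. By (P2) and (12), the other indices contribute a second moment of at most $CE\|\sum_{u'\ge u+3}\xi_{u'}\|^2\le Cnk^2$. The second sum therefore has $L^1$ norm at most $C(n^{1/2}k^2+nk)$. Summing over $t$ proves (14). Ergodicity has not been used so far.

(iii) *Sufficiency.* Let $k\to\infty$ and $k/n\to0$. Let $\mu$ be the finite measure $dx\,dz\,\pi(y)dy$ on $\Omega^2\times\mathbb R^d$. By the approximate identity theorem and dominated convergence,
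$$
\Psi_h\to\Psi:=\|K*K\|^4w^4(x)w^4(z)\,p(x|y)p_2(z|x)\quad\text{in }L^1(\mu).
$$
These functions vanish unless $(x,z)\in\Omega^2$. On $\Omega^2\times\mathbb R^d$, the law of $(X_{u-1},X_{u+1},X_{t-2})$ is at most $C\mu$ by (P2). The same is true of the product law $f_2(x,z)\pi(y)$.

Consider a bounded product $g(x,z)g'(y)$. By the ergodic theorem, its average over all $u<t\le n$ converges in $L^1$ to its mean under the product law. The set $\mathcal D$ omits only $o(n^2)$ of these pairs. Finite sums of such products are dense in $L^1(\mu)$, and the domination above makes the approximation uniform in $n$. Therefore
$$
\frac{V^*}{k^2|\mathcal D|}\to\iiint\Psi(x,z,y)f_2(x,z)\pi(y)\,dx\,dz\,dy=\sigma^2>0\quad\text{in }L^1 .
$$

By (14), both $\sum_tD_t^2/(nk)^2$ and $V/(nk)^2$ tend to $\sigma^2/2$ in probability. By (13), $E\max_tD_t^4=o(n^4k^4)$. These are sufficient conditions for the martingale central limit theorem [8, Theorem 3.2], so $T^0/(nk)\to\mathcal N(0,\sigma^2/2)$. Lemma 3 transfers this limit to $T$.

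(iv) *Necessity.* Here constants may depend on the chain and on the bandwidth sequence. Suppose first that $nh^d$ is bounded along a subsequence. By (P2), given the earlier segments, a segment contributes a nonzero term to $V$ with probability at most $Cmnh^{2d}\le C/\ell$. So $P(Z=0)\ge(1-C/\ell)^\ell$, which is bounded away from zero. This excludes a normal limit.

Suppose next that $h$ is bounded below along a subsequence. By (12), the $U_{ut}$ with $u<t$ are orthogonal, and now they are bounded. Hence
$$
2T^0\ge-\sum_j\|S_j\|^2=-\sum_j\sum_{t\in I_j}\|\xi_t\|^2+O_P(\sqrt{nm})\ge-Cn+o_P(n).
$$
By Lemma 3, $T=T^0+o_P(n)$. The function $K*K$ is continuous and positive at zero. Choose a set of small diameter and positive $f_2$-measure on which $w(x)w(z)\ge c$. The ergodic theorem, applied to visits to this set, gives $V\ge cn^2$ with probability tending to one. Thus $P(Z\ge-C)\to1$, which again excludes a normal limit. ∎

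**Proof of Theorem 2.** It is enough to treat an arbitrary sequence of processes, in setting (I).

By (5), $\sigma_h\le C$. For the lower bound, partition $\Omega^2$ into $O(k^2)$ sets of diameter at most $ch$. Since $K*K\ge c$ near zero, the Cauchy–Schwarz inequality and (A4) give
$$
\sigma_h^2\ge ck^2\sum_{\text{sets}}\Big(\int_{\text{set}}w^2(x)w^2(z)f_2(x,z)\,dx\,dz\Big)^2\ge c .
$$

Let $Y_i$ be the sum of $\xi_t-G_h$ over block $i$. The $Y_i$ are i.i.d. and centered, and $\|Y_i\|\le Cqk$. By (P2), their covariance operator $\Sigma$ has norm at most $Cq^2$. We have
$$
T^0=|\mathcal D|\,\|G_h\|^2+(\ell-1)m\sum_i\langle G_h,Y_i\rangle+\sum\langle Y_i,Y_{i'}\rangle, \tag{15}
$$
where the last sum is over blocks $i<i'$ in different segments. The middle term has variance at most $Cqn^3\|G_h\|^2$. Since $q=o(k)$, it is $o_P(nk+n^2\|G_h\|^2)$.

Take $u,u'$ in one block and $t,t'$ in another, with $(u,t)\ne(u',t')$. The product $U^0_{ut}U^0_{u't'}$ is at most $Ck^4$. It vanishes unless at least three specified distinct pairs of observations, one member from each of the two vectors $B_i$, lie in $\Omega$ and within distance $Ch$ of each other. Three edges of a bipartite graph form a forest, so by (A4) this event has probability $O(k^{-3})$. Hence $EU^0_{ut}U^0_{u't'}=O(k)$.

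By (5), (P2) and $\|G_h\|\le C$, the difference $\langle\xi_u-G_h,\xi_t-G_h\rangle-U^0_{ut}$ has second moment $O(k)$. Since $q^2=o(k)$, it follows that
$$
\operatorname{tr}\Sigma^2=E\langle Y_1,Y_2\rangle^2=(1+o(1))\,q^2k^2\sigma_h^2 .
$$
The last sum in (15) thus has variance $v\sim n^2k^2\sigma_h^2/2$.

We use de Jong's theorem [6, Proposition 3.2]. It applies to a sum of completely degenerate kernels $H_{ii'}$ of independent variables, with total variance $v$. The standardized sum is asymptotically standard normal if the sums over distinct indices of terms of the types $EH_{12}^4$, $EH_{12}^2H_{13}^2$ and $EH_{12}H_{23}H_{34}H_{41}$ are $o(v^2)$. Here $|H_{ii'}|\le Cq^2k^2$ and $E(H_{ii'}^2|Y_i)\le Cq^4k^2$. The three sums are therefore at most
$$
Cn^2q^6k^6,\qquad Cn^3q^8k^4,\qquad n^4\operatorname{tr}\Sigma^4\le Cn^4q^6k^2 .
$$
Each is $o(n^4k^4)$, as required.

Finally, $EV=|\mathcal D|k^2\sigma_h^2$. The contribution of one pair of blocks to $V$ is at most $Cq^2k^4$, and its mean given either block is at most $Cq^2k^2$. Hence $\operatorname{var}V\le Cq^4(n^2k^6+n^3k^4)=o(n^4k^4)$. With Lemma 3, we obtain
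$$
T=\big(\tfrac12+o_P(1)\big)n^2\|G_h\|^2+\frac{nk\sigma_h}{\sqrt2}\,\mathcal N_n,\qquad V=\big(\tfrac12+o_P(1)\big)n^2k^2\sigma_h^2, \tag{16}
$$
where $\mathcal N_n\to\mathcal N(0,1)$ in distribution. The theorem follows by passing to subsequences along which $n\|G_h\|^2/(k\sigma_h)$ converges in $[0,\infty]$. ∎

**Proof of Corollary 1.** The Fourier transform of $K_h\otimes K_h$ has modulus at least $1/2$ at frequencies below $c/h$. Therefore
$$
\|G_h\|^2\ge\tfrac14\|G\|^2-Ch^{2s}\|G\|_{H^s}^2. \tag{17}
$$
The stated bandwidth satisfies the conditions of Theorem 2 and $nh^{2s+d}=1$. The result follows. ∎

**Proof of Theorem 3.** (i) *Lower bound.* We apply Ingster's method of random signs [10] to the processes of Lemma 5. The sum of errors of any test is at least $1-\frac12\sqrt{\chi^2}$.

Let $\psi_{ji}=2^{jd/2}\psi(2^j\cdot-i)$ be an orthonormal family generated by a compactly supported wavelet with mean zero and more than $\max(\alpha,s)$ continuous derivatives. We use only members supported in the cube where $w=1$. All signs below are independent and uniform, and $\delta>0$ is small. Choose a level $j$ with $2^j\asymp\rho_n^{-1/s}$. It has $k\asymp\rho_n^{-d/s}$ members.

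Suppose first that $\rho_n=n^{-s/(2s+d)}$. Take $r=2$ and
$$
D=\delta\rho_nk^{-1}\sum_{i,i'}\pm\,\psi_{ji}\otimes\psi_{ji'}. \tag{18}
$$
Then $\pi=p=p^*=1$ and $G=D$. Also $\|D\|_\infty\le C\delta\rho_n$, $\|G\|=\delta\rho_n$ and $\|G\|_{H^s}\le C\delta$. By Lemma 5, the process belongs to $\mathcal C_1(s,\delta\rho_n)$. The product $\langle D,D'\rangle$ is $\delta^2\rho_n^2$ times an average of $k^2$ signs. Hence
$$
1+\chi^2\le\exp(C\delta^4n^2\rho_n^4/k^2)\le e^{C\delta^4}. \tag{19}
$$

Suppose next that the second term of $\rho_n$ is the larger. Put $M=\rho_n^{-d/(2\alpha)}$. Then $kM\asymp n^2\rho_n^2$ and $k\le Cn\le CM$. On three disjoint subcubes, let $\zeta_1,\zeta_2,\zeta_3$ be randomly signed sums of all the wavelets of one level supported there, scaled to norm one. Choose the levels so that $\zeta_1$ and $\zeta_2$ have of order $k$ terms and $\zeta_3$ has of order $M$ terms. Take $r=1$ and
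$$
D=(\delta\rho_n)^{1/2}(\zeta_1\otimes\zeta_3+\zeta_3\otimes\zeta_2).
$$
Then $\pi=f_2=1$, $p(z|y)=1+D(y,z)$ and $p^*(x|y)=1+D(x,y)$. Moreover $\|D\|_{C^\alpha}\le C(\delta\rho_n)^{1/2}M^{\alpha/d}=C\delta^{1/2}$. Because the supports are disjoint,
$$
G(x,z)=-\int D(x,y)D(y,z)\,dy=-\delta\rho_n\zeta_1(x)\zeta_2(z).
$$
So $\|G\|=\delta\rho_n$ and $\|G\|_{H^s}\le C\delta$, and the process belongs to $\mathcal C_1(s,\delta\rho_n)$.

Now $\langle D,D'\rangle=\delta\rho_n\bar\zeta_3(\bar\zeta_1+\bar\zeta_2)$, where the $\bar\zeta_i=\langle\zeta_i,\zeta_i'\rangle$ are independent averages of signs. Integrate first over $\bar\zeta_3$. Then use that $\bar\zeta_1+\bar\zeta_2$ is sub-Gaussian with variance factor $C/k$. This gives
$$
1+\chi^2\le E\exp\{C\delta^2n^2\rho_n^2(\bar\zeta_1+\bar\zeta_2)^2/M\}\le(1-C\delta^2)^{-1/2}.
$$
In both cases $\chi^2$ can be made arbitrarily small by the choice of $\delta$.

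(ii) *Upper bound for mixing processes.* Consider a member of $\mathcal C$ that satisfies the mixing and density bounds in (A4). Let $\tilde X_t$ be one of $X_t$, $(X_t,X_{t+1})$ and $(X_t,X_{t+2})$. For $j\ge3$, the joint density of $(\tilde X_0,\tilde X_j)$ minus the product of its marginals is bounded and has $L^1$ norm at most $2\beta(j-2)$. Its $L^2$ norm is therefore summable in $j$. Hence, for all $g$ and $n'$,
$$
\operatorname{var}\Big\{\frac1{n'}\sum_{t=1}^{n'}g(\tilde X_t)\Big\}\le\frac C{n'}\int g^2. \tag{20}
$$
Cut the sample into a large fixed number of stretches, with lengths and gaps of order $n$. At a cost of $o(1)$ in total variation, we treat the stretches as independent.

For this step, redefine $\phi(x)=w(x)(e_1(x),\dots,e_k(x))$. Here the $e_i$ form an orthonormal basis of the piecewise polynomials of degree at most $s$ on a regular partition of side of order $\rho_n^{1/s}$, so $k\asymp\rho_n^{-d/s}$. Redefine $a$, $b$ and $\xi_t^0$ accordingly. The matrix
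$$
\mathbf G=E\xi_0^0-\int(\pi a)\otimes(\pi b)\,\pi^{-1}
$$
holds the coefficients of $G$ in the product basis. Piecewise polynomial approximation in $H^s$ gives $\|G\|-C\rho_n\le\|\mathbf G\|\le\|G\|$. Put $M=\max(n,\rho_n^{-d/(2\alpha)})$. The definition of $\rho_n$ gives
$$
M\le n^2,\qquad M^{-2\alpha/d}\le\rho_n,\qquad kM/n^2\le C\rho_n^2 .
$$

From one stretch, form a dyadic histogram $\tilde\pi$ with of order $n^{1/4}$ cells. By (20) and a union bound, $\|\tilde\pi-E\tilde\pi\|_\infty\le n^{-1/8}$ with probability $1-O(n^{-1/4})$. Condition on a value of $\tilde\pi$ in this event. Then $\|1-\pi/\tilde\pi\|_\infty\le n^{-c}$, and for a large fixed $i_0$,
$$
\pi^{-1}=\tilde\pi^{-1}\sum_{i<i_0}(1-\pi/\tilde\pi)^i+O(\rho_n)\quad\text{uniformly}.
$$

Up to $O(\rho_n)$, the integral in $\mathbf G$ is now a fixed linear combination of the integrals in Lemma 4. In them $g_1=\pi a$, $g_2=\pi b$, $g_3=\dots=g_J=\pi$, and $\omega$ is a power of $1/\tilde\pi$. Bessel's inequality bounds the $C^\alpha$ norms of $g_1$ and $g_2$ uniformly in $k$. For the $\hat g_i$, take averages over separate stretches of $\phi(X_{t-1})\delta_{X_t}$, $\phi(X_{t+1})\delta_{X_t}$ and $\delta_{X_t}$, where $\delta_x$ is the point mass at $x$. By (20), they satisfy the hypothesis of Lemma 4. Estimate $E\xi_0^0$ by a sample mean on a further stretch.

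This gives an estimator $\hat{\mathbf G}$ whose mean $\boldsymbol\mu$ satisfies $\|\boldsymbol\mu-\mathbf G\|\le C\rho_n$, and whose covariance has norm at most $C\rho_n^2/k$. Form an independent copy $\hat{\mathbf G}'$ from the remaining stretches, using the same $\tilde\pi$. These estimators lie in a space of dimension $k^2$, so
$$
E\langle\hat{\mathbf G},\hat{\mathbf G}'\rangle=\|\boldsymbol\mu\|^2,\qquad\operatorname{var}\langle\hat{\mathbf G},\hat{\mathbf G}'\rangle\le C\rho_n^2(\|\boldsymbol\mu\|^2+\rho_n^2).
$$
Reject when $\langle\hat{\mathbf G},\hat{\mathbf G}'\rangle$ exceeds a large multiple of $\rho_n^2$. By Chebyshev's inequality, the error probability is at most $\epsilon/2+o(1)$ both when $G=0$ and when $\|G\|/\rho_n$ is large enough.

(iii) *Removing mixing from the null.* Let $P(y,\cdot)$ be the one-step kernel. By (A2), there is a fixed partition into $N_0$ equal cubes $\Omega_i$ such that $\|P(y,\cdot)-P(y',\cdot)\|_1\le1/8$ whenever $y$ and $y'$ lie in the same cube. Fix $j$ so large that $2LN_0\beta(j)\le1/16$ under (A4). Let $\mathcal E$ be the event that both of the following hold:

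- each cube is visited with frequency at least $1/(2LN_0)$;
- any two rows of the empirical $j$-step transition matrix between cubes are within $1/4$ in $\ell^1$.

Under (A4), any two population rows are within $1/8$. Hence $P(\mathcal E)\to1$ uniformly over the alternative.

For any Markov chain, the averages over $t$ of
$$
1\{X_t\in\Omega_i\}\,[\,1\{X_{t+j}\in\Omega_{i'}\}-P^j(X_t,\Omega_{i'})\,]
$$
have second moments $O(1/n)$, because the summands are centered and uncorrelated at lags of $j$ or more. Suppose that a chain in $\mathcal C_0$ has $P(\mathcal E)>\epsilon/2$. For $n$ beyond a threshold that does not depend on the chain, some path in $\mathcal E$ makes all these averages at most $n^{-1/4}$ in absolute value.

For this path and every $y\in\Omega_i$, the vector $(P^j(y,\Omega_{i'}))_{i'}$ is within $1/8+o(1)$ of the $i$th empirical row. Any two such vectors are therefore within $1/2+o(1)$. One more step of the chain gives
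$$
\|P^{j+1}(y,\cdot)-P^{j+1}(y',\cdot)\|_1\le\tfrac12+\tfrac28+o(1)\le1\quad\text{for all }y,y'.
$$
Thus $P^{j+1}$ contracts total variation by a factor $1/2$, and $\beta(t)\le2^{-\lfloor t/(j+1)\rfloor}$. The joint densities of the chain at up to four times are at most $L^4$. So the chain satisfies the bounds used in step (ii), with a fixed constant $L'\ge L$.

Now reject when $\mathcal E$ occurs and the test of step (ii), tuned for $L'$, rejects. Every chain in $\mathcal C_0$ either has $P(\mathcal E)\le\epsilon/2$ or is covered by step (ii). The sum of errors is therefore at most $\epsilon+o(1)$. ∎

**Proof of Theorem 4.** (i) The grid $\mathcal H$ has $O(\log n)$ members, and they satisfy the bandwidth conditions of Theorem 2 uniformly. Take a Markov chain satisfying (A2), fix $h\in\mathcal H$, and put $\bar V=V+n^2k^2$. By Lemma 3, (14), (5) and Markov's inequality, the following hold outside an event of probability $O(\log^{-2}n)$:
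$$
|T-T^0|\le nk,\qquad\sum_t\{D_t^2+E(D_t^2|\mathcal F_t)\}\le2\bar V,\qquad\bar V\le n^2k^2\log^2n .
$$

We use the inequality of Bercu and Touati [2, Theorem 2.1]. For a square integrable martingale started at zero, it bounds by $2\exp\{-x^2/(2y)\}$ the probability that the martingale exceeds $x$ while its quadratic and predictable variations sum to at most $y$.

Split the range of $\bar V$ into $O(\log\log n)$ intervals $[y,2y)$. On each, rejection at $h$ implies $T^0>3(y\log\log n)^{1/2}$, while the two variations sum to at most $4y$. This has probability at most $2(\log n)^{-9/8}$. Summing over the intervals and over $\mathcal H$ proves the first claim.

For the second claim, put $\bar n=n/\sqrt{\log\log n}$ and choose $h\in\mathcal H$ within a factor of two of $\bar n^{-1/(2s+d)}$. If $\|G\|\ge C_1\bar\rho_n(s)$ with $C_1$ large, then (17) gives
$$
n\|G_h\|^2/k\ge cC_1^2\sqrt{\log\log n}.
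$$
By (16), inequality (3) then holds with probability tending to one, uniformly.

(ii) We average over scales, as in [18]. Use a wavelet with more than $s_2$ continuous derivatives. There are of order $\log n$ levels $j$ such that $2^j=\bar n^{1/(2s+d)}$ for some $s=s(j)\in[s_1,s_2]$. Draw one of these levels uniformly, and draw $D$ from (18) with $\bar\rho_n(s(j))$ in place of $\rho_n$. The resulting process belongs to $\mathcal C_1(s(j),\delta\bar\rho_n(s(j)))$.

If $D$ and $D'$ have different levels, then $\langle D,D'\rangle=0$. If they have the same level, the first inequality in (19) gives the bound $\exp(C\delta^4\log\log n)$. By Lemma 5,
$$
\chi^2\le C(\log n)^{C\delta^4-1},
$$
which tends to zero for small $\delta$. ∎
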